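\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{rem}{Remark}

\def\E{\mathsf{E}} \def\Tr{\operatorname{\mathsf{Tr}}} \def\T{\mathsf{T}}
\def\Jac{\mathsf{D}} \def\Hess{\mathsf{H}}
\def\vecop{\operatorname{\mathsf{vec}}} \def\vech{\operatorname{\mathsf{vech}}}
\def\Diag{\mathbf{Diag}} \def\diag{\mathbf{diag}}
\def\rS{\boldsymbol{S}} \def\rT{\boldsymbol{T}} \def\rU{\boldsymbol{U}}
\def\rV{\boldsymbol{V}} \def\rX{\boldsymbol{X}} \def\rY{\boldsymbol{Y}}
\def\rZ{\boldsymbol{Z}} \def\hS{\widehat{\rS}} \def\hZ{\widehat{\rZ}}
\def\vs{\boldsymbol{s}} \def\vv{\boldsymbol{v}} \def\vy{\boldsymbol{y}}
\def\er{\boldsymbol{\varepsilon}} \def\vxi{\boldsymbol{\xi}}
\def\vd{\boldsymbol{\delta}} \def\vl{\boldsymbol{\lambda}} \def\vsg{\boldsymbol{\sigma}}
\def\mA{\mathbf{A}} \def\mB{\mathbf{B}} \def\mC{\mathbf{C}} \def\mD{\mathbf{D}}
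\def\mE{\mathbf{E}} \def\mG{\mathbf{G}} \def\mH{\mathbf{H}} \def\mI{\mathbf{I}}
\def\mJ{\mathbf{J}} \def\mL{\mathbf{L}} \def\mM{\mathbf{M}} \def\mN{\mathbf{N}}
\def\mP{\mathbf{P}} \def\mR{\mathbf{R}} \def\mU{\mathbf{U}} \def\mV{\mathbf{V}}
\def\Rn{\mR_{\boldsymbol{N}}} \def\RH{\mR_{\mH}}
\def\Ph{\boldsymbol{\Phi}} \def\Ga{\boldsymbol{\Gamma}}
\def\De{\boldsymbol{\Delta}} \def\Pj{\boldsymbol{\Pi}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Hessian of mutual information and differential entropy in linear vector Gaussian channels via the orthogonality principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Payar\'o--Palomar formulas for the Hessian of the differential entropy and mutual information in linear vector Gaussian channels, and for the underlying Jacobians of the minimum mean-square error (MMSE) and Fisher information matrices. The estimation error is differentiated with the input and the noise held fixed. Its derivative is found to be linear in the error itself, up to a function of the output that is removed by the orthogonality principle. No integration by parts, heat equation, or stochastic calculus is used. The Hessians, the Fisher Jacobian, and the multivariate version of Costa's entropy power inequality are obtained in their original generality. The MMSE Jacobian is shown to require a hypothesis when the channel matrix has a null space: a moment of order greater than three suffices, and no order smaller than three does.
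\end{abstract}

\section{Introduction and motivation}

Second derivatives of the mutual information decide whether a precoder design problem is concave, and they are the raw material of entropy power inequalities such as Costa's \cite{costa}. For the channel
\begin{equation}\label{eq:model}
\rY=\mG\rS+\rZ,
\end{equation}
with Gaussian noise and arbitrary signaling, they were found by Payar\'o and Palomar \cite{pp}. The purpose of this work is to derive their main result, the Hessian theorem \cite[Theorem 4]{pp} together with the Jacobians \cite[Theorems 1--3]{pp} behind it, from a single elementary computation.

The first derivatives are given by the de Bruijn identity \cite{stam}, the relation of Guo, Shamai, and Verd\'u \cite{gsv}, and their matrix versions due to Palomar and Verd\'u \cite{pv}. Several routes lead to the second derivatives. In \cite[Appendices C--E, H, I]{pp}, the MMSE and Fisher matrices are treated separately by integration by parts, with derivatives of the log-density up to order four and estimates for the boundary terms. For scalar channels, Guo, Wu, Shamai, and Verd\'u \cite{gwsv} prove smoothness, expand at zero signal-to-noise ratio (SNR), and transport the expansion with an incremental channel; Nguyen \cite{nguyen} treats vector channels by combining this reduction with the non-rigorous replica method. In statistical mechanics, one applies Gaussian integration by parts and regroups the resulting products of posterior averages with the Nishimori identity; see \cite{miolane}, \cite[Lemma 4]{lbm}, and, recently, \cite[Lemma 12]{interp}. Along paths of increasing SNR one can also use It\^o's formula, as in stochastic localization \cite{eldan}.

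Each of these routes uses some form of Gaussian calculus to reach the square of the conditional covariance $\Ph$. We show that the orthogonality principle is enough. Let $\er=\rS-\E\{\rS|\rY\}$, let the noise be white, and move $\mG$ while $(\rS,\rZ)$ stays fixed. The quotient rule gives
\begin{equation}\label{eq:idea}
\dot\er=-\Ph\mG^\T\dot\mG\,\er+(\text{a function of }\rY).
\end{equation}
The last term contains all the third-order conditional moments, but it is orthogonal to $\er$ and never has to be evaluated. Multiplying \eqref{eq:idea} by $\er^\T$ and averaging gives the MMSE Jacobian in every direction. The Fisher Jacobian and the Hessians then follow from the product rule.

The device of differentiating on a fixed probability space is taken from Han and Song \cite{hs}, who used it for first derivatives (see also Venkat and Weissman \cite{vw}); our Lemma \ref{lem:first} is their computation in matrix notation. The use of a second posterior sample is standard in the statistical mechanics literature cited above. Bounding the error by the noise follows \cite{gwsv}, and the matrix SNR parametrization appears in \cite{pgp,rpd}. Our contribution is the derivation of the second-order formulas from \eqref{eq:idea}, and a treatment of the inputs for which they hold.

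The Hessian theorem is proved under the conventions of \cite{pp}, namely that the input has a covariance matrix and that the expectations in the statement exist. The Fisher Jacobian needs no moments, and neither does the MMSE Jacobian when $\mG$ has full column rank. For other $\mG$ we add a moment hypothesis to the latter, because without one \cite[Theorem 2]{pp} fails.

Section \ref{sec:model} fixes the model, and Section \ref{sec:main} contains the Jacobians and Hessians. Section \ref{sec:epi} deduces the concavity theorems \cite[Theorems 5 and 7]{pp}, and Section \ref{sec:neg} gives the counterexample just mentioned. Appendix \ref{ap:reg} justifies differentiation under the integral sign. Appendix \ref{ap:heavy} is an approximation argument, needed only when $\mG$ has a null space along which the input is heavy-tailed.

\emph{Notation:} Matrices are upright boldface and vectors are italic boldface. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\otimes$ and $\circ$ are the Kronecker and Schur products. A dot denotes the derivative along a smooth curve of system parameters, indexed by $t$. Jacobians $\Jac$ and Hessians $\Hess$ refer to $\vecop$ coordinates, or to $\vech$ coordinates for symmetric matrices. The matrices $\mN_q$ and $\mD_q$ are defined by $\mN_q\vecop\mB=\frac12\vecop(\mB+\mB^\T)$ for $\mB\in\mathbb{R}^{q\times q}$ and by $\mD_q\vech\mB=\vecop\mB$ for symmetric $\mB$. Thus $\mN_q$ is an orthogonal projector that commutes with every $\mB\otimes\mB$, and the pseudo-inverse $\mD_q^+$ satisfies $\mD_q^+\mN_q=\mD_q^+$.

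\section{Signal model}\label{sec:model}

In \eqref{eq:model}, the input $\rS\in\mathbb{R}^m$ has finite covariance, $\mG\in\mathbb{R}^{n\times m}$ is deterministic, and $\rZ\sim\mathcal{N}(\mathbf{0},\mR)$ is independent of $\rS$, with $\mR$ positive definite. We write $\rX=\mG\rS$ and define the matrix SNR
\[
\mA=\mG^\T\mR^{-1}\mG .
\]

\subsection{Differential entropy and mutual information}

The output density is $P_{\rY}(\vy)=\int P_{\rZ}(\vy-\mG\vs)\,dP_{\rS}(\vs)$. It is bounded above, and Jensen's inequality gives $-\log P_{\rY}(\vy)\le c(1+\|\vy\|^2)$. Hence $h(\rY)=-\E\log P_{\rY}(\rY)$ is finite, and
\begin{equation}\label{eq:Ih}
I(\rS;\rY)=h(\rY)-\tfrac12\log\det(2\pi e\mR).
\end{equation}

\subsection{MMSE matrix}

The posterior law of the input is $P_{\rS}$ reweighted by $P_{\rZ}(\rY-\mG\vs)$. Let $\rS'$ be a sample from it, conditionally independent of $\rS$ given $\rY$, and set $\rZ'=\rY-\mG\rS'$. By Bayes' rule, $(\rS',\rZ')$ has the same law as $(\rS,\rZ)$. We denote by $\av{\cdot}$ the average over $\rS'$ alone, and put
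\[
\hS=\av{\rS'},\qquad \hZ=\av{\rZ'},\qquad \er=\rS-\hS,\qquad \er'=\rS'-\hS .
\]
The conditional MMSE matrix is $\Ph=\av{\er'\er'^\T}=\E\{\er\er^\T|\rY\}$, and the MMSE matrix is $\mE=\E\{\er\er^\T\}$. A subscript, as in $\Ph_{\rX}$ or $\mE_{\rX}$, indicates that another vector is being estimated. Since $\rZ'=\hZ-\mG\er'$ and $\av{\er'}=\mathbf{0}$,
\begin{equation}\label{eq:cross}
\av{\er'\rZ'^\T}=-\Ph\mG^\T .
\end{equation}
If the weight depends on $t$ and $\ell$ is its logarithmic derivative at $\vs=\rS'$, then the quotient rule reads
\begin{equation}\label{eq:rule}
\frac{d}{dt}\log P_{\rY}(\rY)=\av{\ell},\qquad \frac{d}{dt}\hS=\av{\er'\ell}.
\end{equation}

\subsection{Fisher information matrix}

The Fisher information matrix $\mJ$ is the second moment matrix of $\nabla\log P_{\rY}(\rY)$, and its conditional version is $\Ga=-\Hess_{\vy}\log P_{\rY}(\rY)$. Regard $\rX$ as the input and apply \eqref{eq:rule} to a shift of the observation, which is legitimate because a polynomial times a Gaussian density is bounded. This gives the classical identities $\nabla\log P_{\rY}(\rY)=-\mR^{-1}\hZ$ and $\Jac_{\vy}\widehat{\rX}=\Ph_{\rX}\mR^{-1}$ (cf.\ \cite{hn}). Moreover, the decomposition $\rZ=\hZ-(\rX-\widehat{\rX})$ is orthogonal, so $\E\{\hZ\hZ^\T\}=\mR-\mE_{\rX}$. Therefore
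\begin{equation}\label{eq:JE}
\Ga=\mR^{-1}-\mR^{-1}\Ph_{\rX}\mR^{-1},\qquad \mJ=\mR^{-1}-\mR^{-1}\mE_{\rX}\mR^{-1}.
\end{equation}
As $\Tr\Ph_{\rX}\le\av{\|\rZ'\|^2}$, both $\Ph_{\rX}$ and $\Ga$ have moments of all orders.

\section{Jacobian and Hessian results}\label{sec:main}

\subsection{Jacobian of the MMSE matrix}

Gaussian signaling indicates what to expect. There $\Ph=\mE=(\mR_{\rS}^{-1}+\mA)^{-1}$, with $\mR_{\rS}$ the input covariance, so that $\dot\mE=-\Ph\dot\mA\Ph$. To state the general case, let $\Pj$ be the orthogonal projector onto the null space of $\mG$, and consider the condition
\begin{equation}
\E\|\Pj\rS\|^\nu<\infty\quad\text{for some }\nu>3. \tag{M}
\end{equation}
It holds for every input if $\mG$ has full column rank.

\begin{thm}[Jacobian of the MMSE matrix]\label{thm:E}
Near any point at which (M) holds, $\mE$ is a continuously differentiable function of $(\mG,\mR)$, and
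\begin{equation}\label{eq:dE}
\dot\mE=-\E\{\Ph\dot\mA\Ph\}.
\end{equation}
\end{thm}

\begin{IEEEproof}
Multiplying the output by $\mR^{-1/2}$ replaces $(\mG,\mR)$ smoothly by $(\mR^{-1/2}\mG,\mI_n)$ and preserves $\Ph$, $\mA$, and $\Pj$. We may thus take $\mR=\mI_n$.

Hold $(\rS,\rZ)$ fixed. The weight of $\rS'$ is a constant times $\exp(-\|\rZ'\|^2/2)$, with $\rZ'=\rZ+\mG(\rS-\rS')$. Hence
\begin{equation}\label{eq:ell}
\ell=-\rZ'^\T\dot\mG(\rS-\rS')=-\rZ'^\T\dot\mG(\er-\er').
\end{equation}
By \eqref{eq:rule} and \eqref{eq:cross},
\begin{equation}\label{eq:key}
\dot\er=-\av{\er'\ell}=-\Ph\mG^\T\dot\mG\,\er-\av{\er'\rZ'^\T\dot\mG\er'} .
\end{equation}
The last term is a function of $\rY$, and $\E\{\er|\rY\}=\mathbf{0}$. Consequently,
\[
\E\{\dot\er\er^\T|\rY\}=-\Ph\mG^\T\dot\mG\Ph .
\]
Adding the transpose and taking expectations gives \eqref{eq:dE}. The differentiations under the integral sign, and the continuity of the derivative, are justified by Lemma \ref{lem:reg} in Appendix \ref{ap:reg}.
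\end{IEEEproof}

\subsection{Jacobian of the Fisher information matrix}

No second computation is required for the Fisher matrix.

\begin{thm}[Jacobian of the Fisher information matrix]\label{thm:J}
For $\rY=\rX+\rZ$ with any fixed law of $\rX$, the matrix $\mJ$ is continuously differentiable in $\mR$, and
\begin{equation}\label{eq:dJ}
\dot\mJ=-\E\{\Ga\dot\mR\Ga\}.
\end{equation}
\end{thm}

\begin{IEEEproof}
With $\rX$ as the input, the channel matrix is $\mI_n$, so (M) holds and $\mA=\mR^{-1}$. Differentiating $\mJ=\mA-\mA\mE_{\rX}\mA$ with Theorem \ref{thm:E} gives
\[
\dot\mJ=\E\{(\mI_n-\mA\Ph_{\rX})\,\dot\mA\,(\mI_n-\Ph_{\rX}\mA)\}.
\]
Substitute $\dot\mA=-\mA\dot\mR\mA$ and use \eqref{eq:JE}.
\end{IEEEproof}

\begin{rem}
These two proofs use no moment of the input other than the one in (M). In particular, Theorem \ref{thm:J} holds even if $\rX$ has no mean, with $\widehat{\rX}$ defined as the mean of the posterior law.
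\end{rem}

\subsection{Jacobians with respect to arbitrary parameters}

As in \cite{pp}, let $\mG=\mH\mP$, with channel $\mH\in\mathbb{R}^{n\times p}$ and precoder $\mP\in\mathbb{R}^{p\times m}$, and let $\mR=\mC\Rn\mC^\T$, with $\mC\in\mathbb{R}^{n\times n'}$. Write $\RH=\mH^\T\mR^{-1}\mH$. Move one parameter $\theta$ along the line $\theta+t\De$, and put $\vd=\vecop\De$, or $\vd=\vech\De$ if $\theta$ is a covariance matrix. Table \ref{tab} lists the derivatives of $\mA$ and $\mR$ at $t=0$. Each entry follows from the product rule and $\vecop(\mB_1\De\mB_2)=(\mB_2^\T\otimes\mB_1)\vecop\De$.

\begin{table}[ht]
\caption{Derivatives along $\theta+t\De$: $\vecop\dot\mA=\mL_\theta\vd$ (left) and $\vecop\dot\mR=\mL_\theta\vd$ (right).}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$\theta$ & $\mL_\theta$ & $\frac12\ddot\mA$ & $\theta$ & $\mL_\theta$ & $\frac12\ddot\mR$\\ \hline\hline
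$\mG$ & $2\mN_m(\mI_m\otimes\mG^\T\mR^{-1})$ & $\De^\T\mR^{-1}\De$ & $\mC$ & $2\mN_n(\mC\Rn\otimes\mI_n)$ & $\De\Rn\De^\T$\\ \hline
$\mP$ & $2\mN_m(\mI_m\otimes\mP^\T\RH)$ & $\De^\T\RH\De$ & $\mR$ & $\mD_n$ & $\mathbf{0}$\\ \hline
$\mH$ & $2\mN_m(\mP^\T\otimes\mP^\T\mH^\T\mR^{-1})$ & $\mP^\T\De^\T\mR^{-1}\De\mP$ & $\Rn$ & $(\mC\otimes\mC)\mD_{n'}$ & $\mathbf{0}$\\ \hline
\end{tabular}
\end{table}

\begin{cor}[Jacobians with respect to arbitrary parameters]
With $\mL_\theta$ as in Table \ref{tab}, and assuming (M) for the first line,
\begin{align}
\Jac_\theta\mE&=-\mD_m^+\,\E\{(\Ph\otimes\Ph)\mL_\theta\}, && \theta\in\{\mG,\mP,\mH\},\label{eq:JacE}\\
\Jac_\theta\mJ&=-\mD_n^+\,\E\{\Ga\otimes\Ga\}\mL_\theta, && \theta\in\{\mC,\mR,\Rn\}.
\end{align}
\end{cor}

\begin{IEEEproof}
Apply $\vech=\mD^+\vecop$ to \eqref{eq:dE} and \eqref{eq:dJ}.
\end{IEEEproof}

Since $\mD_q^+\mN_q=\mD_q^+$, these are the six formulas of \cite[Theorems 1--3]{pp}. In \eqref{eq:JacE}, $\mL_\theta$ can be taken out of the expectation whenever $\E\{\Ph\otimes\Ph\}$ exists.

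\subsection{Hessian of differential entropy and mutual information}

The known first derivatives \cite{pv} also come from \eqref{eq:ell}, by the argument of \cite{hs}.

\begin{lem}[First derivatives]\label{lem:first}
The mutual information is continuously differentiable in $(\mG,\mR)$, with $\dot I=\frac12\Tr(\mE\dot\mA)$. If only $\mR$ varies, then $\dot h=\frac12\Tr(\mJ\dot\mR)$.
\end{lem}

\begin{IEEEproof}
Whiten the noise as before. From \eqref{eq:rule}, \eqref{eq:ell}, and \eqref{eq:cross},
\[
-\frac{d}{dt}\log P_{\rY}(\rY)=\hZ^\T\dot\mG\er+\Tr(\mG^\T\dot\mG\Ph).
\]
The first term has mean zero by orthogonality, so Lemma \ref{lem:reg} gives the first claim. For the second, take $\rX$ as the input, so that $\mA=\mR^{-1}$. Then \eqref{eq:Ih} gives $2\dot h=\Tr(\mA\dot\mR)-\Tr(\mE_{\rX}\mA\dot\mR\mA)$, which equals $\Tr(\mJ\dot\mR)$ by \eqref{eq:JE}.
\end{IEEEproof}

\begin{thm}[Differential entropy Hessians]\label{thm:H}
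For every input with finite covariance,
\begin{align*}
\Hess_{\mC}h(\rY)&=\Rn\otimes\mJ-2(\Rn\mC^\T\otimes\mI_n)\mN_n\E\{\Ga\otimes\Ga\}(\mC\Rn\otimes\mI_n),\\
\Hess_{\mR}h(\rY)&=-\tfrac12\mD_n^\T\E\{\Ga\otimes\Ga\}\mD_n,\\
\Hess_{\Rn}h(\rY)&=-\tfrac12\mD_{n'}^\T(\mC^\T\otimes\mC^\T)\E\{\Ga\otimes\Ga\}(\mC\otimes\mC)\mD_{n'}.
\end{align*}
At every $(\mH,\mP)$ for which $\E\{\Ph\otimes\Ph\}$ exists, the following Hessians also exist:
\begin{align*}
\Hess_{\mP}h(\rY)&=\mE\otimes\RH-2(\mI_m\otimes\RH\mP)\mN_m\E\{\Ph\otimes\Ph\}(\mI_m\otimes\mP^\T\RH),\\
\Hess_{\mH}h(\rY)&=\mP\mE\mP^\T\otimes\mR^{-1}-2(\mP\otimes\mR^{-1}\mH\mP)\mN_m\E\{\Ph\otimes\Ph\}(\mP^\T\otimes\mP^\T\mH^\T\mR^{-1}).
\end{align*}
\end{thm}

\begin{IEEEproof}
Differentiate the identities of Lemma \ref{lem:first} using Theorems \ref{thm:J} and \ref{thm:E}:
\begin{align}
\ddot h&=\tfrac12\Tr(\mJ\ddot\mR)-\tfrac12\E\Tr\big((\Ga\dot\mR)^2\big) &&\text{if only $\mR$ varies},\label{eq:hR}\\
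\ddot h&=\tfrac12\Tr(\mE\ddot\mA)-\tfrac12\E\Tr\big((\Ph\dot\mA)^2\big) &&\text{if only $\mG$ varies and (M) holds}.\label{eq:hG}
\end{align}
If (M) fails but $\E\{\Ph\otimes\Ph\}$ exists, \eqref{eq:hG} remains valid by approximation (Lemma \ref{lem:heavy} in Appendix \ref{ap:heavy}).

It remains to read off the symmetric matrices of these quadratic forms in $\vd$. By Table \ref{tab} and the identity $\Tr(\mB_1\De^\T\mB_2\De)=\vd^\T(\mB_1\otimes\mB_2)\vd$ for symmetric $\mB_1$, the first terms of \eqref{eq:hR} and \eqref{eq:hG} give the leading Kronecker products in the statement. The second terms have the matrices $-\frac12\mL_\theta^\T\E\{\Ga\otimes\Ga\}\mL_\theta$ and $-\frac12\mL_\theta^\T\E\{\Ph\otimes\Ph\}\mL_\theta$. These take the stated form because $\mN_q(\mB\otimes\mB)\mN_q=\mN_q(\mB\otimes\mB)$.
\end{IEEEproof}

\begin{rem}
The second expression for $\Hess_{\mH}h(\rY)$ in \cite[Theorem 4]{pp} is the case of input $\mP\rS$ and precoder $\mI_p$. By \eqref{eq:Ih}, the Hessians of the mutual information are obtained by subtracting the same formulas for the zero input, for which $\Ph=\mathbf{0}$ and $\Ga=\mJ=\mR^{-1}$.
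\end{rem}

\section{Concavity and Costa's multivariate entropy power inequality}\label{sec:epi}

Suppose that the precoder diagonalizes the channel. That is, $\mP=\mU\Diag(\sqrt{\vl})\mV^\T$, where the columns of $\mU$ are orthonormal eigenvectors of $\RH$, with eigenvalues collected in $\vsg$. Let $\rT=\mV^\T\rS$, and let $N(\rY)=(2\pi e)^{-1}\exp(2h(\rY)/n)$ be the entropy power. If the Hessian is kept in the trace form \eqref{eq:hG}, the Cauchy--Schwarz step of Villani's one-parameter proof \cite{villani} replaces the Schur product inequalities of \cite[Appendix G]{pp}; see also \cite{pgp} for concavity in the matrix SNR.

\begin{thm}[Concavity in the squared singular values]
The functions $I(\rS;\rY)$, $h(\rY)$, and $N(\rY)$ are concave in $\vl$ on the nonnegative orthant. In its interior,
\begin{align*}
\Hess_{\vl}I(\rS;\rY)=\Hess_{\vl}h(\rY)&=-\tfrac12\Diag(\vsg)\,\E\{\Ph_{\rT}\circ\Ph_{\rT}\}\,\Diag(\vsg),\\
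\Hess_{\vl}N(\rY)&=\frac{N(\rY)}{n}\Diag(\vsg)\left(\frac{\diag(\mE_{\rT})\diag(\mE_{\rT})^\T}{n}-\E\{\Ph_{\rT}\circ\Ph_{\rT}\}\right)\Diag(\vsg),
\end{align*}
where rows and columns with $\sigma_i=0$ are read as zero.
\end{thm}

\begin{IEEEproof}
The coordinates of $\rT$ with $\sigma_i=0$ do not reach the output, so we discard them and take the others as the input. Then $\mA=\Diag(\vsg\circ\vl)$ is positive definite in the interior of the orthant. Hence the channel matrix has full column rank, (M) holds, and the input has at most $n$ coordinates.

Along a line in $\vl$ we have $\ddot\mA=\mathbf{0}$. With the symmetric matrix $\mM=\Ph_{\rT}^{1/2}\dot\mA\Ph_{\rT}^{1/2}$, Lemma \ref{lem:first} and \eqref{eq:hG} give $\dot h=\frac12\E\Tr\mM$ and $\ddot h=-\frac12\E\Tr(\mM^2)\le0$. Therefore
\[
\ddot N=\frac{N}{n}\left(\frac{(\E\Tr\mM)^2}{n}-\E\Tr(\mM^2)\right)\le0,
\]
because $(\E\Tr\mM)^2\le\E\{(\Tr\mM)^2\}\le n\,\E\Tr(\mM^2)$. Concavity extends to the boundary since $h$ is continuous in $\mG$. The two Hessians are read off from $\Tr\mM=\sum_i\sigma_i\dot\lambda_i[\Ph_{\rT}]_{ii}$ and $\Tr(\mM^2)=\sum_{i,j}\sigma_i\dot\lambda_i[\Ph_{\rT}]_{ij}^2\sigma_j\dot\lambda_j$.
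\end{IEEEproof}

\section{A negative result}\label{sec:neg}

Condition (M) is absent from \cite[Theorem 2]{pp}, although the H\"older estimate in \cite[Appendix I]{pp} implicitly uses a moment of order greater than four when $\mG=\mathbf{0}$. The next example shows that the threshold three in (M) cannot be lowered. We do not decide the endpoint $\nu=3$.

\begin{prp}[Non-differentiability of the MMSE]
For every $\nu<3$ there is a zero-mean scalar input with finite variance and $\E|S|^\nu<\infty$ whose MMSE $E(g)$ in the channel $Y=gS+Z$, $Z\sim\mathcal{N}(0,1)$, is not differentiable at $g=0$. At that point $\Phi$ is constant, so the right-hand side of \eqref{eq:dE} exists.
\end{prp}

\begin{IEEEproof}
Take $\max\{\nu,2\}<\alpha<3$ and a symmetric $S$ with $\Pr\{|S|>x\}=x^{-\alpha}$ for $x\ge1$. For small $g>0$, let $\tau=\log(1/g)$ and $B=\{Y>\tau\}$. Then
\[
\Pr(B)\le\Pr\{gS>\tau/2\}+e^{-\tau^2/8}\le(2g/\tau)^\alpha .
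\]
By symmetry, $\E\{S1_B\}=\frac12\E\big\{|S|\Pr\{|Z-\tau|<g|S|\mid S\}\big\}$. When $g|S|>\tau$, the inner probability is at least $\Pr\{0<Z<2\tau\}\ge\frac14$. Thus $\E\{S1_B\}\ge\frac18(g/\tau)^{\alpha-1}$, and the Cauchy--Schwarz inequality gives
\[
E(0)-E(g)=\E\{\widehat S^2\}\ge\frac{(\E\{S1_B\})^2}{\Pr(B)}\ge2^{-6-\alpha}(g/\tau)^{\alpha-2}.
\]
Since $\alpha<3$, the quotient $(E(0)-E(g))/g$ tends to infinity as $g\downarrow0$.
\end{IEEEproof}

\appendices

\section{Differentiation under the integral sign}\label{ap:reg}

\begin{lem}\label{lem:reg}
Let $\mR=\mI_n$, let $\Pj$ project onto the null space of $\mG_0$, and suppose that $\E\|\Pj\rS\|^\nu<\infty$ with $\nu\ge2$. For $\mG$ in a ball around $\mG_0$, \eqref{eq:rule} is valid for each fixed $(\rS,\rZ)$. On this ball, $\E F$ is continuously differentiable, with derivative $\E\dot F$, for $F=\er\er^\T$ if $\nu>3$ and for $F=\log P_{\rY}(\rY)$ if $\rS$ has finite covariance.
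\end{lem}

\begin{IEEEproof}
The map $\vv\mapsto(\mG_0\vv,\Pj\vv)$ is injective, so $\|\vv\|\le c(\|\mG\vv\|+\|\Pj\vv\|)$ for all $\vv$ and all $\mG$ in a small ball. Since $\mG(\rS-\rS')=\rZ'-\rZ$,
\begin{equation}\label{eq:dom}
\|\rS-\rS'\|\le c\big(\|\rZ\|+\|\rZ'\|+\|\Pj\rS\|+\|\Pj\rS'\|\big).
\end{equation}

Fix $(\rS,\rZ)$ and view $\rS'=\vs$ as the variable of integration. The weight $\exp(-\|\rZ'\|^2/2)$ absorbs all powers of $\|\rZ'\|$. By \eqref{eq:dom}, the weight, its product with $\vs$, and their derivatives in $\mG$ are therefore bounded by a constant times $1+\|\Pj\vs\|^2$, uniformly on the ball. Dominated convergence gives \eqref{eq:rule} and shows that $\er$ and $\log P_{\rY}(\rY)$ are continuously differentiable in $\mG$.

Now let $(\rS,\rZ)$ be random. As $(\rS',\rZ')$ has the same law, \eqref{eq:dom} bounds $\rS-\rS'$ in $L^\nu$, uniformly on the ball. The same follows for $\er=\av{\rS-\rS'}$ and for $\er'$, which has the law of $\er$. For $\|\dot\mG\|\le1$, \eqref{eq:rule} and \eqref{eq:ell} give
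\[
\|\dot\er\er^\T\|\le\big\langle\|\er\|\,\|\er'\|\,\|\rS-\rS'\|\,\|\rZ'\|\big\rangle,\qquad
|\av{\ell}|\le\big\langle\|\rS-\rS'\|\,\|\rZ'\|\big\rangle .
\]
Since $\rZ'$ is standard Gaussian, H\"older's inequality bounds these uniformly in $L^q$ for $1<q<\nu/3$ and for $1<q<\nu$, respectively. In both cases $\dot F$ is thus uniformly integrable, so $\E\dot F$ is continuous in $\mG$. Finally, Fubini's theorem gives $\E F(t)-\E F(0)=\int_0^t\E\dot F(u)\,du$ along every segment in the ball.
\end{IEEEproof}

\section{The Hessian when condition (M) fails}\label{ap:heavy}

The entropy can be twice differentiable where the MMSE matrix has no derivative. We reach this case from bounded perturbations of the output, using convexity.

\begin{lem}\label{lem:heavy}
If $\rS$ has finite covariance and $\E\|\Ph\|^2<\infty$ at $\mG$, then $h$ is twice differentiable in the channel matrix at $\mG$, and the formula in \eqref{eq:hG} holds there.
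\end{lem}

\begin{IEEEproof}
Take $\mR=\mI_n$. All conditional quantities refer to the fixed output $\rY=\mG\rS+\rZ$. Put $w=\av{e^{\|\rZ'\|^2/8}}$, so that $w\ge1$ and $\E w<\infty$. Let $\mathcal{V}$ be the space of $\mathbb{R}^n$-valued functions $\rV$ of $\rS$ with $\|\rV\|_w^2=\E\{w\|\rV\|^2\}<\infty$. Bounded functions are dense in $\mathcal{V}$.

\emph{1) $\De\rS\in\mathcal{V}$ for every $\De\in\mathbb{R}^{n\times m}$.} Conditioning on $\rY$ gives $\E\{w\|\rS\|^2\}=\E\{e^{\|\rZ\|^2/8}(\Tr\Ph+\|\hS\|^2)\}$. The term with $\Tr\Ph$ is finite by Cauchy--Schwarz. For the other, $\|\hS\|\le2\max\{\|\rS\|,\|\er\|\}$ and $a^2b\le a^3+b^3$ imply
\[
\|\hS\|^2e^{\|\rZ\|^2/8}\le4\|\rS\|^2e^{\|\rZ\|^2/8}+4\|\hS\|\,\|\er\|^2+e^{3\|\rZ\|^2/8}.
\]
The first and last terms are integrable because $\rZ$ is standard Gaussian and independent of $\rS$. The middle one has mean $4\E\{\|\hS\|\Tr\Ph\}$, which is finite by Cauchy--Schwarz.

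\emph{2) The function}
\[
r(\rV)=h(\rY)+\E\{\hZ^\T\rV\}+\tfrac12\E\|\rV\|^2-h(\rY+\rV)
\]
\emph{is convex on $\mathcal{V}$, and $0\le r(\rV)\le33\|\rV\|_w^2$.} If $q$ is the density of $\rY+\rU$ with $\rU\in\mathcal{V}$, then $\log q(\vy)+\|\vy\|^2/2$ is a log-Laplace transform, hence convex. By the nonnegativity of relative entropy,
\[
\tfrac12\E\|\rY+\rV\|^2-h(\rY+\rV)=\max_q\E\big\{\log q(\rY+\rV)+\tfrac12\|\rY+\rV\|^2\big\}.
\]
This is convex in $\rV$ and differs from $r$ by an affine function. Next, let $\vxi=\hZ-\rZ'$. From $P_{\rY}(\rY+\vv)/P_{\rY}(\rY)=\av{e^{-\vv^\T\rZ'}}e^{-\|\vv\|^2/2}$ we obtain
\[
r(\rV)=\E\log\av{e^{\rV^\T\vxi}}+D(P_{\rY+\rV}\|P_{\rY}).
\]
Both terms are nonnegative, the first because $\av{\vxi}=\mathbf{0}$. Conditioning on $\rS$ bounds the second by $\frac12\E\|\rV\|^2$.

For the first term we use the usual sub-Gaussian estimate (cf.\ \cite[Proposition 2.5.2]{vershynin}). Jensen's inequality gives $\av{e^{\|\vxi\|^2/32}}\le\av{e^{\|\rZ'\|^2/16}}^2\le w$. If $32\|\vv\|^2\le1$, then $e^x\le x+e^{x^2}$ and Jensen's inequality yield $\av{e^{\vv^\T\vxi}}\le w^{32\|\vv\|^2}$. Otherwise, $\vv^\T\vxi\le8\|\vv\|^2+\|\vxi\|^2/32$ yields $\av{e^{\vv^\T\vxi}}\le we^{8\|\vv\|^2}$. In either case
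\[
\log\av{e^{\vv^\T\vxi}}\le(8+32\log w)\|\vv\|^2\le32w\|\vv\|^2 .
\]

\emph{3) Passage to the limit.} For bounded $\rV$, the input $(\rX,\rV)$ with channel matrix $[\,\mI_n\ \ t\mI_n\,]$ satisfies (M) at $t=0$. Let $\Ph_{\rX\rV}$ be the conditional cross-covariance. By Lemma \ref{lem:first} and \eqref{eq:hG}, at $t=0$ the function $h(\rY+t\rV)$ has first derivative $\E\Tr\Ph_{\rX\rV}=\E\{\hZ^\T\rV\}$ and second derivative
\[
Q(\rV)=\E\Tr\big(\Ph_{\rV}-\Ph_{\rX}\Ph_{\rV}-\Ph_{\rX\rV}^2\big).
\]
Hence, for bounded $\rV$,
\begin{equation}\label{eq:lim}
\lim_{t\to0}t^{-2}r(t\rV)=\tfrac12\big(\E\|\rV\|^2-Q(\rV)\big).
\end{equation}
The quadratic form $Q$ is bounded on $\mathcal{V}$, since $\|\Ph_{\rX\rV}\|^2\le\Tr\Ph_{\rX}\Tr\Ph_{\rV}$ and $\Tr\Ph_{\rX}\le8w$. By step 2, the convex functions $t^{-2}r(t\,\cdot)$ are uniformly bounded on every ball of $\mathcal{V}$, and thus uniformly Lipschitz on every ball. So \eqref{eq:lim} extends by density to all of $\mathcal{V}$, and in particular to $\rV=\De\rS$.

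If differentiable convex functions on a Euclidean space converge pointwise to a differentiable function, their gradients converge uniformly on compact sets \cite[Theorem 25.7]{rock}. Apply this to \eqref{eq:lim} as a function of $\De$. Writing $h(\mG)$ for the output entropy, Lemma \ref{lem:first} gives differentiability and $\nabla h(\mG)=\mG\mE=\E\{\hZ\rS^\T\}$. We conclude that
\[
\frac{\nabla h(\mG+t\De)-\nabla h(\mG)}{t}\longrightarrow\tfrac12\nabla_{\De}Q(\De\rS)\quad\text{uniformly for }\|\De\|=1 .
\]
Thus $\nabla h$ is differentiable at $\mG$, and the Hessian form is
\[
Q(\De\rS)=\Tr(\mE\De^\T\De)-\tfrac12\E\Tr\big((\Ph(\mG^\T\De+\De^\T\mG))^2\big).
\]
This is \eqref{eq:hG} along lines, and the chain rule gives it along curves.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{costa} M.~H.~M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp.~751--760, 1985.

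\bibitem{pp} M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, pp.~3613--3628, 2009. Numbering refers to arXiv:0903.1945.

\bibitem{stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Information and Control}, vol.~2, pp.~101--112, 1959.

\bibitem{gsv} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, pp.~1261--1282, 2005.

\bibitem{pv} D.~P. Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, pp.~141--154, 2006.

\bibitem{gwsv} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, pp.~2371--2385, 2011.

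\bibitem{nguyen} M.-T. Nguyen, ``Beyond the I-MMSE relation: Derivatives of mutual information in Gaussian channels,'' arXiv:2303.02500.

\bibitem{miolane} L.~Miolane, ``Phase transitions in spiked matrix estimation: Information-theoretic analysis,'' arXiv:1806.04343.

\bibitem{lbm} C.~Luneau, J.~Barbier, and N.~Macris, ``Mutual information for low-rank even-order symmetric tensor estimation,'' arXiv:1904.04565.

\bibitem{interp} ``Interpolation is all you need: Mean-field spin-glasses beyond convexity,'' arXiv:2612.24240, 2026.

\bibitem{eldan} R.~Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23, pp.~532--569, 2013.

\bibitem{hs} G.~Han and J.~Song, ``Extensions of the I-MMSE relationship to Gaussian channels with feedback and memory,'' arXiv:1401.3527, Section~2.

\bibitem{vw} K.~Venkat and T.~Weissman, ``Pointwise relations between information and estimation in Gaussian noise,'' arXiv:1110.6654.

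\bibitem{pgp} M.~Payar\'o, M.~Gregori, and D.~P. Palomar, ``Yet another entropy power inequality with an application,'' in \emph{Proc. Int. Conf. Wireless Communications and Signal Processing}, 2011.

\bibitem{rpd} G.~Reeves, H.~D. Pfister, and A.~Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2018.

\bibitem{hn} C.~Hatsell and L.~Nolte, ``Some geometric properties of the likelihood ratio,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, no.~5, pp.~616--618, 1971.

\bibitem{villani} C.~Villani, ``A short proof of the `concavity of entropy power','' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1695--1696, 2000.

\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{rock} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

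\end{thebibliography}

\end{document}
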